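# Dimer algebras away from the origin: local Morita types and Azumaya loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to Morita equivalence, the localizations of a dimer algebra at all primes of its centre other than the origin. The surface and the field are arbitrary, and we assume neither cancellativity, nor nondegeneracy, nor the existence of a cyclic contraction. On a torus with as many positive as negative faces, the punctured spectrum of the centre is the disjoint union of an explicit toric threefold and finitely many curves. Over these curves the algebra is governed by preprojective algebras of Dynkin type A. The classification determines the Azumaya locus. Curves of every rank occur, which shows that the accepted description of the Azumaya locus needs a correction term, and that the spectrum of the centre can be reducible.

## 1. Introduction

Let $k$ be a field and $\Sigma$ a closed connected oriented surface. A *dimer quiver* is a finite quiver $Q\subset\Sigma$ whose complement is a union of open discs, the *faces*, each bounded by a directed cycle of length at least 2. We compose paths from left to right. Each arrow $a$ lies in one positive face $ap_a^+$ and one negative face $ap_a^-$. The *dimer algebra* is
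$$A=kQ/(p_a^+-p_a^-: a\in Q_1).$$
We write $p_a$ for the common class of $p_a^\pm$. All face cycles at a vertex are equal in $A$, and their sum $\sigma$ over the vertices is central.

Put $n=|Q_0|$. Let $Z$ be the centre of $A$ and $J$ the arrow ideal. The maximal ideal $\mathfrak z_0=Z\cap J$ is the *origin*. Since $A$ is finitely generated, taking centres commutes with central localization. The *Azumaya locus* $\mathcal A$ is the set of $\mathfrak p\in\operatorname{Spec}Z$ for which $A_{\mathfrak p}$ is Azumaya over $Z_{\mathfrak p}$.

A *perfect matching* is a set $D$ of arrows meeting each face exactly once. It is *simple* if $Q\setminus D$ is strongly connected. The quiver is *nondegenerate* if every arrow lies in a perfect matching. A *zigzag path* is a cycle whose consecutive pairs of arrows turn alternately around positive and negative faces.

### Previous results

A cancellative dimer algebra on a torus is a noncommutative crepant resolution of a toric threefold [Bo, Br]. Its simple matchings correspond to the corners of the toric diagram [IU].

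For non-cancellative algebras on a torus, the main result is Beil's [B1, Theorem 1.6]. It assumes a cyclic contraction from $A$ to a cancellative algebra $A'$. It states that $A$ and $A'$ are locally Morita equivalent over an open set $U$ where their centres agree, and that
$$\mathcal A\cong\mathcal A'\cap U.\tag{1}$$
It is deduced that the smooth and Azumaya loci of $A$ coincide if those of $A'$ do [B1, Corollary 3.7].

Later work extends these statements to all nondegenerate quivers on a torus [B2] and shows that such an algebra is noetherian only if it is cancellative [B3]. It also asserts that $\operatorname{Spec}Z$ is irreducible [B4, Theorem 1.1]; see [B5] for the resulting geometry. In higher genus, local structure results are known for certain quotients of $A$, the geodesic ghor algebras [BB].

### New results

Let $\widetilde\Pi_r$ be the algebra with vertices $j\in\mathbb Z/r$, arrows $\alpha_j:j\to j+1$ and $\beta_j:j+1\to j$, and relations $\alpha_j\beta_j=\beta_{j-1}\alpha_{j-1}$. Put $\Pi_r=\widetilde\Pi_r/(\alpha_0,\beta_0)$. These are the preprojective algebras of types $\widetilde A_{r-1}$ and $A_r$. With $\sigma=\sum\alpha_j\beta_j$, it is standard (see [ES] for $\Pi_r$) that
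$$Z(\widetilde\Pi_r)=k[\xi,\eta,\sigma]/(\xi\eta-\sigma^r)\cong e_j\widetilde\Pi_re_j,\qquad Z(\Pi_r)=k[\sigma]/(\sigma^{\lceil r/2\rceil}).\tag{2}$$
Here $\xi$ and $\eta$ are the sums of the $\alpha$-cycles and of the $\beta$-cycles of length $r$.

In Theorems A and B we assume that **all faces have length at least 3**. Remark 1.1 shows that this includes the settings of [B1, B2].

**Theorem A.** The scheme $\operatorname{Spec}Z\setminus\{\mathfrak z_0\}$ is covered by finitely many charts $\operatorname{Spec}Z_y$, with $y\in\mathfrak z_0$, of the following types.

- **(0)** $y=\sigma$ and $A_\sigma\cong M_n(kG)$, where $G=\langle x_i,x_i',\sigma\mid \sigma\text{ central},\ \prod_{i=1}^g[x_i,x_i']=\sigma^e\rangle$. Here $g$ is the genus, and $e$ is the number of positive faces minus the number of negative faces.
- **(I)** $A_y\cong M_n(k[x^{\pm1},t^{\pm1},\sigma])$.
- **(II)** $A_y$ is Morita equivalent to $\widetilde\Pi_r[t^{\pm1}]$ for some $r\ge1$.
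- **(III)** $A_y$ is Morita equivalent to $\Pi_r[t^{\pm1}]$ for some $r\ge1$.

Types I and II occur only on a torus with a perfect matching. Each chart of type III is disjoint from all other charts; we call it an *exceptional curve of rank $r$*. The sum of the ranks of the exceptional curves is at most the number of zigzag paths.

Suppose $\Sigma$ is a torus and $e=0$. Then $G\cong\mathbb Z^3$, and counting arrows in a perfect matching $D$ gives a homomorphism $n_D:G\to\mathbb Z$. Call distinct simple matchings $D,D'$ *adjacent* if the following two conditions hold:

- every vertex of $Q$ and every arrow of $Q\setminus(D\cup D')$ lies on a directed cycle avoiding $D\cup D'$;
- the homology classes of all such cycles are positive multiples of one class.

**Theorem B.** Let $\Sigma$ be a torus and $e=0$.

1. The scheme $\operatorname{Spec}Z\setminus\{\mathfrak z_0\}$ is the disjoint union of the exceptional curves and a toric threefold $U$. The nonzero cones of its fan are the rays $\langle n_D\rangle$ for simple $D$, and the cones $\langle n_D,n_{D'}\rangle$ for adjacent $D,D'$.
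2. For every $\mathfrak p\ne\mathfrak z_0$, the algebra $A_{\mathfrak p}$ is noetherian and finite over its centre.
3. Unless $A$ is a polynomial ring in three variables,
$$\mathcal A=U_{\rm reg}\ \sqcup\ (\text{exceptional curves of rank }1).$$
4. Away from the origin, every Azumaya point is regular. The regular points that are not Azumaya form exactly the exceptional curves of rank 2.

**Corollary C.** Let $A\to A'$ be a cyclic contraction, with $A$ non-cancellative. Then $\operatorname{Spec}Z(A')\to\operatorname{Spec}Z$ is an isomorphism over $U$ and misses the exceptional curves. The algebras $A$ and $A'$ are Morita equivalent over each chart of $U$, and
$$\mathcal A\cong(\mathcal A'\cap U)\ \sqcup\ (\text{exceptional curves of rank }1).$$

**Theorem D.** For every $r\ge1$ there is a nondegenerate dimer algebra on a torus that contracts cyclically to $k[x_0,x_1,x_2]$ and has an exceptional curve of rank $r$.

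In these examples $\operatorname{Spec}Z$ is reducible, contrary to [B4, Theorem 1.1]. Formula (1) fails for $r=1$, and [B1, Corollary 3.7] fails for $r=2$. The arguments of [B1] treat the primes that come from $A'$, and Corollary C recovers the Morita equivalences there. We do not describe $A_{\mathfrak z_0}$, beyond deciding on the torus whether it is Azumaya.

The proofs do not use the theorems of [B1–B5]. Two ideas are taken from Beil's work: inverting the arrows that lie in no simple matching [B1], and decomposing a quiver along columns [B6]. The algebra $A_\sigma$ is the well-known weak Jacobi algebra; compare [Bo].

**Remark 1.1 (faces of length 2).** Suppose a face $ab$ has distinct neighbours $ap$ and $bq$. Then $b=p$ and $a=q$ in $A$. Deleting $a,b$ and merging the three faces does not change $A$, and the perfect matchings correspond bijectively.

All faces of length 2 can be removed in this way if $\Sigma$ is not a sphere and the faces are connected to each other through arrows that lie in perfect matchings. Indeed, this condition survives each removal. If the two neighbours of $ab$ coincide, then no other arrow of that neighbour lies in a perfect matching. The condition then forces $Q_1=\{a,b\}$, so $\Sigma$ is a sphere. The condition holds for nondegenerate quivers on a torus and for quivers that contract onto them.

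## 2. Cancellation and central elements

A *flip* replaces a subpath $p_a^\pm$ by $p_a^\mp$. The flip classes of paths form a basis of $A$. Reversing all arrows gives another dimer quiver, so we use mirror images of statements freely.

Call a path $q$ *reduced* if $q\notin\sigma A$. Call it *live* if $J^NqJ^N\not\subset\sigma A$ for all $N$. Subpaths of live paths are live.

**Lemma 2.1.** If $xq=x'q$ is a live path, then $x=x'$. The same holds for $qx=qx'$.

*Proof.* We prove the following by induction on $m$. If $m$ flips transform $xq$ into $x'q$, and $xqa$ is reduced for some arrow $a$, then at most $m$ flips transform $x$ into $x'$. It suffices to treat the case where $q$ is an arrow. Let $i$ be its head.

Form a graph whose vertices are the arrows ending at $i$. For each arrow $c$ starting at $i$, join the last arrows of $p_c^+$ and $p_c^-$ by an edge. This graph is a circle. A flip involving the last arrow of a path has the form $up_c^\pm\to up_c^\mp$, and it moves the last arrow along the edge $c$. In our sequence of flips $c\ne a$, since $up_aa$ is not reduced. So the last arrow performs a closed walk in a tree.

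If the walk is trivial, we are done. Otherwise it backtracks, so the sequence contains a segment
$$up_c^\mp\to up_c^\pm\to\cdots\to u'p_c^\pm\to u'p_c^\mp.$$
By induction we can cancel $p_c^\pm$ from the middle part without increasing its length. This removes two flips from the sequence, and induction applies again. ∎

A nontrivial cycle is *persistent* if all its powers are reduced, and hence live. Two persistent cycles are *equivalent* if they have a common positive power in $A$. Write $[c]$ for the class of $c$.

A path $q$ *carries* a class $s$ to a class $s'$ if $cq=qc'$ for some $c\in s$ and $c'\in s'$, and all $c^Nq$ are reduced. These paths are then live. By Lemma 2.1, given $q$, each of $s,s'$ determines the other.

A *state* is the class of a persistent cycle that occurs with nonzero coefficient in some element of $\mathfrak z_0$.

**Lemma 2.2.** Let $z\in\mathfrak z_0$, and let $P$ be the finite set of cycles occurring in $z$.

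(a) If $p\in P$ and $pq$ is live, then $pq=qp'$ for some $p'\in P$.

(b) If $p\in P$ and all $p^Nq$ are live, then $q$ carries $[p]$ to a state represented in $P$.

(c) If in (b) also $q\in P$, then $q$ carries $[p]$ to itself.

(d) For each $N$, some power of $z$ lies in $\sigma A+\sum p^NA$, where $p$ runs over the persistent cycles in $P$.

*Proof.* By Lemma 2.1, the term $pq$ cannot cancel in $zq$. It therefore occurs in $qz$. This gives (a), and (b) follows.

For (c), the mirror of (a) gives $p^Nq=q_Np^N$ with $q_N\in P$. Choose $N$ and $m>0$ with $q_N=q_{N+m}$. Then $p^{N+m}q=p^Nqp^m$, so $p^mq=qp^m$.

For (d), expand $z^M$ into words in $P$. In each word some letter $p$ occurs at least $M/|P|$ times. If the word is live, (a) moves these occurrences to the front. For large $M$ the word then begins with $p^N$, and $p$ must be persistent. The remaining words are not live, so a further power of $z$ multiplies them into $\sigma A$. ∎

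## 3. Sheets

Define a quiver $R$ whose vertices are the states. For an arrow $a$ of $Q$ and a cycle $ax\in s$, put an arrow $a:s\to[xa]$ in $R$. Since $a$ carries $s$ to $[xa]$, the target is independent of $x$. It is a state by Lemma 2.2(b). The construction is mirror symmetric, and a path of $Q$ has at most one lift to $R$ with a given initial or final state.

A path $q$ lifts from $s$ if and only if $qx\in s$ for some path $x$. The lift then ends at $[xq]$. Sufficiency follows by rotating $qx$ one arrow at a time. For necessity, induct on the length of $q$: if a power $(xq)^m$ can be written with first arrow $a$, then $(qx)^{m+1}$ can be written starting with $qa$.

It follows that lifting is invariant under flips, that paths of $R$ project to live paths, and that no face lifts. Every $c\in s$ lifts to a cycle at $s$.

A *sheet* is a connected component of $R$. It is strongly connected, since every arrow lies on a cycle. By Lemma 2.2(b), all its states are represented in one element $z\in\mathfrak z_0$. In particular it is finite.

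Fix a sheet and such a $z$. Whenever $p_a^+$ and $p_a^-$ lift from a state of the sheet, attach a 2-cell, called a *bigon*, along the two lifts. Let $X$ be the resulting complex.

**Lemma 3.1.** Directed paths that are homotopic in $X$ with fixed endpoints are equal in $A$.

*Proof.* The category of directed paths in the sheet modulo flips is cancellative by Lemma 2.1. Any two paths from $s$ have a common right multiple, namely a cycle in $s$. By the calculus of fractions [GZ, Chapter I], this category embeds in its universal groupoid. That groupoid is the fundamental groupoid of $X$. ∎

A *half-arrow at $s$* is an incoming or outgoing end of an arrow of $Q$ at the vertex under $s$. The half-arrows at $s$ are cyclically ordered, and they are alternately incoming and outgoing. There are three kinds.

- The two ends of an arrow of $R$ are *solid*.
- If $p_a$ lifts from $s$ to $s'$, then the incoming $a$ at $s$ and the outgoing $a$ at $s'$ are *diagonal*.
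- All other half-arrows are *free*.

The kinds are disjoint because no face lifts. In the first two cases, we call the two half-arrows *opposite*. Both neighbours of a diagonal half-arrow are solid.

Let $O(s)$ consist of the solid outgoing and diagonal incoming half-arrows at $s$. Let $I(s)$ consist of the solid incoming and diagonal outgoing ones. Both sets are nonempty.

**Proposition 3.2.** The sets $O(s)$ and $I(s)$ are intervals. Each of the two gaps between them contains either zero or two free half-arrows.

*Proof.* Define a graph $\Gamma$ on the half-arrows of the sheet. Suppose $aub$ is a face, where $a,b$ are arrows, and $u$ lifts from $s$ to $s'$. Then join the incoming $a$ at $s$ to the outgoing $b$ at $s'$. Each node has at most one edge from a positive face and one from a negative face.

*Claim.* Let $K$ be a component of $\Gamma$ that is a path with both ends incoming, possibly a single node. Then each incoming node of $K$ is the head of an arrow of $R$, and $K$ contains the heads of all arrows of $R$ with the same tail.

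To prove this, let $V_s$ have as basis the homotopy classes of paths in $X$ from a fixed base point to $s$. Then $V=\bigoplus V_s$ is a right $A$-module: an arrow acts on $V_s$ by its lift, or by zero if it has none. By Lemma 2.2(c), $z$ preserves each $V_s$. At least one term of $z$ lifts from $s$, and distinct terms have non-homotopic lifts by Lemma 3.1. Hence $z$ kills no basis vector.

There is a vertex $i$ of $Q$ at which all the arrows $a$ occurring in $K$ start and all the arrows $b$ end. Since $K$ is a tree, we can choose a basis vector at each of its nodes, compatibly with the paths $u$ labelling its edges. Let $v_a$ be the sum of the vectors at the incoming nodes labelled $a$.

Each outgoing node of $K$ has both of its edges. Therefore, if $b$ ends at $i$ and $p_b^\pm=a^\pm u^\pm$, we have $v_{a^+}u^+=v_{a^-}u^-$. So $V\oplus k\omega$ is an $A$-module, where $\omega e_i=\omega$ and $\omega a=v_a$. The vector $v=\omega z$ lies in $V$, and centrality gives
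$$va=v_az.$$
The $V_s$-component of the right side is nonzero exactly when the incoming $a$ at $s$ belongs to $K$. The $V_s$-component of the left side is nonzero exactly when $R$ has an arrow $a:s_1\to s$ and the $V_{s_1}$-component of $v$ is nonzero. This proves the claim.

A maximal interval in $O(s)$ begins and ends with solid outgoing half-arrows. Two adjacent half-arrows, an outgoing $a$ and an incoming $b$, both belong to $O(s)$ exactly when $p_b=au$ lifts from $s$. So the opposites of a maximal interval form a component as in the claim. The claim shows that there is only one such interval. The mirror argument applies to $I(s)$.

These components exhaust the non-free nodes. By the claim and its mirror, no free node is isolated. Hence
$$\text{every free half-arrow is joined in }\Gamma\text{ to a free half-arrow.}\tag{3}$$
Faces have length at least 3, so the paths $u$ are nontrivial. By (3), every free half-arrow therefore has a solid neighbour in the cyclic order. So a gap has length at most 2. Its length is even by alternation. ∎

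**Proposition 3.3.** Either $X$ is a torus and there are no free half-arrows, or $X$ is a sphere with two open discs removed.

In the second case, both boundary cycles are directed, and they represent the same generator $t$ of $\pi_1X$. Each of them passes through a gap of length 2. Every nontrivial directed cycle at a state $s$ represents a positive power of $t$ and belongs to the class $s$.

*Proof.* The cyclic orders make the sheet a ribbon graph. The bigons are faces of this ribbon graph, and they account for all corners between two outgoing or two incoming arrows. The remaining faces are therefore directed cycles. Each passes through a gap of length 2, since otherwise it would be a lifted face of $Q$.

The number of bigons starting at $s$ is one less than the number of arrows leaving $s$. Hence $\chi(X)=0$. If there are $h$ remaining faces, then filling them gives a closed oriented surface of Euler characteristic $h$. So $h=0$ or $h=2$.

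Let $h=2$. By Lemma 3.1, no nontrivial directed cycle is null-homotopic. So directed cycles sharing a state have the same sign in $\pi_1X=\mathbb Z$. By strong connectivity, all directed cycles have the same sign. By Lemma 3.1 again, any two of them at $s$ have a common power in $A$. ∎

We call the two kinds of sheet *toric* and *annular*.

## 4. Chains and their algebras

### Columns

Consider a gap of length 2 at a state $s_0$, with incoming $a_0$ and outgoing $b_0$. Write the two faces of $a_0$ as $a_0b_0v_0$ and $a_0u_0b_1$, where $b_1$ is an arrow. By (3), $u_0$ lifts from $s_0$ to a state $s_1$ at which the outgoing $b_1$ is free. The gap containing it has an incoming arrow $a_1$, and we continue.

This traverses a boundary cycle of $X$. It produces a periodic sequence of gaps $(s_j,a_j,b_j)$, of minimal period $m$, and faces $a_ju_jb_{j+1}$ and $a_jb_jv_j$. We call this strip of faces a *column*. Its relations are
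$$u_jb_{j+1}=b_jv_j,\qquad a_ju_j=v_{j+1}a_{j+1}.\tag{4}$$
Put $\gamma_j=u_j\cdots u_{j+m-1}$ and $\gamma_j'=v_j\cdots v_{j+m-1}$. Then $s_j=[\gamma_j]$ by Proposition 3.3, and
$$\gamma_jb_j=b_j\gamma_j',\qquad a_j\gamma_j=\gamma_{j+1}'a_j.\tag{5}$$

The arrows $\cdots a_1b_1a_0b_0\cdots$ form a zigzag path. This path and a choice of side determine the $u_j$, and hence the states $s_j$ and the boundary cycle. In particular, $m$ is the period of the zigzag path. Every annular sheet has two boundary cycles and every zigzag path has two sides, so
$$\#\{\text{annular sheets}\}\le\#\{\text{zigzag paths}\}.\tag{6}$$

Call the boundary cycle an *end* if $\gamma_0'$ does not represent a state. Otherwise the $s_j'=[\gamma_j']$ are states of one sheet, and $v_j$ lifts from $s'_j$ to $s'_{j+1}$.

In the latter case, the incoming $b_j$ at $s_j'$ is free. If it were solid, (5) and the uniqueness of carried classes would show that its arrow starts at $s_j$. If it were diagonal, then $p_{b_j}=v_ja_j$ would lift from $s_j'$, and by (5) the lift would end at $s_j$. Both contradict the freeness of the outgoing $b_j$ at $s_j$.

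So $\gamma_0'$ lifts to a boundary cycle of an annular sheet, with the same column seen from the other side. We *glue* the two boundary cycles by adding *crossing arrows* $b_j:s_j\to s_j'$ and $a_j:s_{j+1}'\to s_j$.

### Chains

Starting from $R$, perform all gluings. Also add a *diagonal arrow* $a:s'\to s$ for each bigon $p_a:s\to s'$. A *chain* $C$ is a connected component of the resulting quiver. We call the arrows of $R$ *solid*. By (6), a chain is one of the following:

- a single toric sheet;
- a cycle of $r\ge1$ annular sheets;
- a line of $r\ge1$ annular sheets, with two ends.

The first two kinds are *closed* and the third is *open*.

Lifts of paths to $C$ are unique in both directions. The only half-arrows not belonging to arrows of $C$ are the free ones at the ends. Every corner of a face at a state belongs to half of a bigon or to a column. Hence every face lifts to a closed cycle, except the column faces at the ends, which do not lift.

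In each sheet of $C$, choose a closed directed walk containing every solid arrow and one side of every bigon. In the annular case, take powers so that all these walks represent the same power $t^M$. Let $c_s\in s$ be the rotation of the walk at $s$. It is well defined in $A$ by Lemma 3.1, since $\pi_1X$ is abelian. Then
$$c_sa=ac_{s'}\quad\text{in }A,\qquad\text{for every arrow }a:s\to s'\text{ of }C.\tag{7}$$
For solid arrows this is Lemma 3.1, and for crossing arrows it is (5). For a diagonal arrow, write $c_s=xp_a$ and $c_{s'}=p_ax$; both sides equal $\sigma x$. We may always replace the $c_s$ by a common power.

Define $\Lambda(C)$ from the path algebra of $C$ as follows. Invert the solid arrows, and equate the lifts of $p_a^+$ and $p_a^-$ from each state. A lift that does not exist counts as zero. Sending each path to the sum of its lifts defines a homomorphism $\phi:A\to\Lambda(C)$.

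**Proposition 4.1.** For a toric sheet, $\Lambda(C)$ is a matrix algebra over $k[\pi_1X][\sigma]$. For a cycle of $r$ annular sheets it is Morita equivalent to $\widetilde\Pi_r[t^{\pm1}]$. For a line of $r$ annular sheets it is Morita equivalent to $\Pi_r[t^{\pm1}]$. In each case $\phi(\sigma)$ corresponds to $\sigma$.

*Proof.* The element $\phi(\sigma)$ commutes with the state idempotents and with $\phi(A)$, so it is central. We can therefore present $\Lambda(C)$ using an extra central generator $\sigma$ and two families of relations:

(i) every face cycle lifted from a state $s$, counted as zero if it does not lift, equals $\sigma e_s$;

(ii) the dimer relations of the non-solid arrows of $C$.

The relation of a solid arrow follows from (i), because that arrow is invertible.

For diagonal arrows, (ii) says that the solid arrows generate the fundamental groupoids of the sheets. The corresponding relations (i) just eliminate each diagonal as $a=\sigma p_a^{-1}$. This settles the toric case.

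In a glued column, (4) expresses all crossing arrows in terms of $\alpha=b_0$, $\beta=v_0a_0$ and solid arrows. The only conditions left after one period are $t\alpha=\alpha t$ and $t\beta=\beta t$. Every face cycle of the column is conjugate by a solid path to $\alpha\beta$ or $\beta\alpha$. So (i) says that $\alpha\beta=\sigma e_{s_0}$ and $\beta\alpha=\sigma e_{s_0'}$. At an end, (i) says that $\sigma$ vanishes on the end sheet.

Keeping one state in each sheet now gives the stated presentations. ∎

## 5. Proof of Theorem A

We first show that each chain gives a central localization of $A$.

**Proposition 5.1.** If $C$ is closed, then $\Sigma$ is a torus and $C\to Q$ is an isomorphism. The element $y_C=\sum_sc_s$ is central, and $A_{y_C}\cong\Lambda(C)$.

*Proof.* The quiver $C$ with its lifted faces is a dimer quiver on a finite unbranched cover $\widetilde\Sigma$ of $\Sigma$. Each $X$ has Euler characteristic zero, and each diagonal or column adds equally many edges and faces. Thus both surfaces are tori, and the cover is regular.

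Give solid, diagonal and crossing arrows the weights $w=0$, $1$ and $\frac12$ respectively. Every face has weight 1. Deck transformations $\tau$ act trivially on $H^1(\widetilde\Sigma;\mathbb R)$. So $\tau\mapsto[w\circ\tau-w]$ is a homomorphism from a finite group to this vector space, and it vanishes.

Hence $\tau(c_s)$ has weight zero. It is therefore a solid cycle at $\tau s$, and its projection belongs to the class $s$. Its projection also belongs to the class $\tau s$. In the annular case this is Proposition 3.3. In the toric case $\tau(c_s)$ is homotopic to $c_{\tau s}$, and Lemma 3.1 applies. So $\tau s=s$, and the cover has degree one.

Centrality of $y_C$ is (7). Inverting $y_C$ is equivalent to inverting the solid arrows, and this gives $\Lambda(C)$. ∎

In the toric case, the diagonal arrows form a simple matching. In the cyclic case, choose a direction around the cycle of sheets. The diagonal arrows together with all forward crossing arrows form a simple matching $D$. Using the backward crossing arrows instead gives a simple matching $D'$ adjacent to $D$.

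For open chains we need a way to construct central elements.

**Lemma 5.2.** Let $B$ be a ring and $\sigma$ a central element. Suppose $u\in B$ is central modulo $\sigma^{2r}$, and $\sigma^r=0$ in $\Lambda=(B/\sigma^{2r}B)[u^{-1}]$. Then there are a central $y\in B$ and an $N\ge1$ with
$$\sigma^ry=0,\qquad y\equiv u^{2N}\pmod{\sigma^r},\qquad B_y\cong\Lambda.$$

*Proof.* Write $\sigma^ru^N=\sigma^{2r}x$, and put $w=u^N-\sigma^rx$. Then $\sigma^rw=0$, and $[b,w]\in\sigma^rB$ for all $b$. Hence
$$[b,w^2]=[b,w]w+w[b,w]=0.$$
Take $y=w^2$. Then $B_y=(B/\sigma^rB)[u^{-1}]=\Lambda$. ∎

**Lemma 5.3.** Let $s$ be a state of an open chain $C$, let $x$ be a path, and let $d$ be a nontrivial cycle. If all $c_s^Nxd^N$ are reduced, then $[d]$ is a state of $C$. If moreover $x$ is trivial, then $[d]=s$.

*Proof.* Suppose that all $c_s^Nq$ are live. We show, one arrow at a time using (7), that $q$ lifts to $C$ from $s$. The first half-arrow of $q$ is not diagonal, since $c_sa\in\sigma A$ for diagonal $a$. If it is a free $b_j$, then it carries $s$ to a state by Lemma 2.2(b). By (5) this state is $[\gamma_j']$, so $b_j$ is a crossing arrow. Thus $q$ lifts, using only solid and crossing arrows.

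The lift cannot cross a column and then cross back. Indeed, suppose it contains $b_jq'a_l$ with $q'$ solid. For large $N$, Lemma 3.1 gives $(\gamma_j')^Nq'=v_j\cdots v_{l'}$ for some $l'\ge j$ with $l'\equiv l\pmod m$. By (4) and (5),
$$\gamma_j^Nb_jq'a_l=u_j\cdots u_{l'-1}\,b_{l'}v_{l'}a_{l'}\in\sigma A,$$
a contradiction. Since $C$ is a line of $r$ sheets, the lift has at most $r-1$ non-solid arrows.

Apply this to the paths $q=xd^L$ for all $L$. Their lifts eventually stay in one sheet. So a power of $d$ lifts to a solid cycle at a state $s'$ reached by some $xd^L$. By Proposition 3.3, $s'=[d]$. If $x$ is trivial, then $d^L$ lifts from both $s$ and $s'$ to $s'$. Hence $s=s'$. ∎

**Proposition 5.4.** Let $C$ be an open chain of $r$ sheets. There is $y_C\in\mathfrak z_0$ with
$$\sigma^ry_C=0,\qquad y_C\equiv\sum_sc_s^N\pmod\sigma\ \text{ for some }N,\qquad A_{y_C}\cong\Lambda(C).$$
For every other chain $C'$, the product $y_Cy_{C'}$ is nilpotent.

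*Proof.* **Step 1: the ends.** Let $b=b_j$ be an outgoing free half-arrow at a state $s$ on an end, and put $d=(\gamma_j')^M$. If $c_s^Nb=\sigma^Kx$ for a path $x$, then
$$c_s^{N+2L}b=\sigma^Kc_s^Lxd^L.$$
Since $d$ does not represent a state, Lemma 5.3 shows that this lies in $\sigma^{K+1}A$ for large $L$. By induction, for each $K$ we have $c_s^Nb\in\sigma^KA$ for large $N$. The mirror statement holds for incoming half-arrows.

Put $\bar A=A/\sigma^{2r}A$. After taking powers of the $c_s$, we have $c_sb=0=ac_s$ in $\bar A$ for all free half-arrows at the ends. With (7), this shows that $u=\sum c_s$ is central in $\bar A$. It also shows that $c_sq=qc_{s'}$ if $q$ lifts from $s$ to $s'$, and that $c_sq=0$ in $\bar A$ if $q$ does not lift from $s$.

**Step 2: orthogonality.** Let $s\ne s'$. By Lemma 5.3 we may assume $c_sc_{s'}\in\sigma A$. Lifting $c_{s'}$ defines a partial injection of the finite set $C_0$. So for $L=|C_0|!$, the path $c_{s'}^L$ either does not lift from $s$ or returns to $s$. Thus in $\bar A$, either $c_s^Lc_{s'}^L=0$, or these two elements commute and their product is divisible by $\sigma$. After taking further powers, $c_sc_{s'}=0$ in $\bar A$ for all $s\ne s'$.

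**Step 3: the localization.** The elements $\epsilon_s=c_su^{-1}$ of $\bar A_u$ are orthogonal idempotents with sum 1. Send $e_s$ to $\epsilon_s$, and an arrow $a:s\to s'$ of $C$ to $\epsilon_sa=a\epsilon_{s'}$. Solid arrows become invertible, and the defining relations hold by Step 1. We obtain a homomorphism $\rho:\Lambda(C)\to\bar A_u$ such that $\rho\phi$ is the canonical map.

Conversely, $\sigma^r=0$ in $\Lambda(C)$ by Proposition 4.1, so $\phi$ factors through $\bar A$. The lift of $c_{s'}$ from $s'$ is a unit of $e_{s'}\Lambda(C)e_{s'}$. Hence $\phi(c_{s'}c_s)=0$ gives $e_{s'}\phi(c_s)=0$ for $s'\ne s$. So $\phi(u)$ is invertible, and $\phi$ extends to $\bar A_u$ with $\phi(\epsilon_s)=e_s$. This extension is inverse to $\rho$. Lemma 5.2 now supplies $y_C$.

**Step 4: other chains.** For $s\in C$ and $s'\in C'$, Lemma 5.3 gives $c_s^Lc_{s'}^L\in\sigma A$ for large $L$. So a power of $y_Cy_{C'}$ is divisible by $\sigma$. Since $\sigma^ry_C=0$, the product is nilpotent. ∎

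**Proof of Theorem A.** Inverting $\sigma$ inverts all arrows. Collapsing a spanning tree then gives a matrix algebra over a group algebra. In this group $\sigma$ is central, and the oriented boundary of each face equals $\sigma^{\pm1}$ according to the sign of the face. Eliminating the arrows of a dual spanning tree leaves one surface relation, with value $\sigma^e$. This gives type (0).

Propositions 4.1, 5.1 and 5.4 give charts of types I–III, and the disjointness of those of type III. The bound on ranks is (6). Closed chains give only finitely many distinct charts, since each is obtained by inverting a set of arrows. It remains to show that the charts cover.

Suppose a prime $\mathfrak p\ne\mathfrak z_0$ contains $\sigma$ and every $y_C$. Choose $z\in\mathfrak z_0\setminus\mathfrak p$, and put $B=A_{\mathfrak p}$. For $s\in C$, a power of $c_s$ lies in $y_CA+\sigma A$. By Lemma 2.2(d), the element $\sigma$ and finitely many $y_C$ therefore generate the unit ideal of $B$. So do their $N$th powers, for any $N$.

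Let $C$ be open. For large $N$, the element $y_C^N$ annihilates the $N$th powers of the other generators. Thus $y_C^NB$ is a direct factor of the ring $B$. The centre $Z_{\mathfrak p}$ is local and $y_C$ is not a unit, so this factor is zero.

Hence $y_0=\sigma$ and elements $y_1,\dots,y_m$ from closed chains generate the unit ideal. If $m=0$, this contradicts $\sigma\in\mathfrak p$. Otherwise $\Sigma$ is a torus with a perfect matching, so $G$ is abelian. Fix a vertex $i$. By the descriptions of the charts and (2), the map
$$Z(B_y)\to e_iB_ye_i$$
is bijective for $y=y_j$ and for $y=y_jy_l$.

The map $B\to\prod B_{y_j}$ is injective, and compatible families glue. Explicitly, write a compatible family as $b_j/y_j^N$ with $b_jy_l^N=b_ly_j^N$, and choose $x_j\in B$ with $\sum x_jy_j^N=1$. The glued element is $\sum x_jb_j$.

Consequently $Z_{\mathfrak p}\to e_iBe_i$ is bijective. The equation $e_i=\sum y_j^Ne_ix_je_i$ then gives $1\in\mathfrak pZ_{\mathfrak p}$, a contradiction. ∎

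## 6. The torus

The next lemma is a version of a standard fact about planar acyclic graphs.

**Lemma 6.1.** Let $D$ be a simple matching on a torus. Paths in $Q\setminus D$ that are homotopic in the torus with fixed endpoints are equal in $A$.

*Proof.* In the universal cover, the arrows outside $D$ cut the plane into bigons with sides $p_a^\pm$, for $a\in D$. Let $Y$ be a subcomplex that is a closed disc. At a vertex $v$, form the graph whose nodes are the arrows of $Y$ leaving $v$ and whose edges are the bigons of $Y$ starting at $v$. It is a forest, since $v$ has an incoming arrow outside $D$. Let $\kappa_v$ be its number of components. Then
$$1=\chi(Y)=\sum_v(1-\kappa_v).$$
Interior vertices have $\kappa_v\ge1$. So $Y$ cannot be bounded by a directed cycle, and the lifted quiver is acyclic.

We may therefore assume that the two paths bound a disc $Y$. Let $v_1$ be their common end. Every other vertex of $Y$ has $\kappa_v\ge1$, and the formula forces $\kappa_v=1$.

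We show that all paths in $Y$ from $v$ to $v_1$ are equal, by induction on their maximal length. Paths with the same first arrow are equal by induction. If two first arrows are joined by a bigon, compare the two sides of that bigon, followed by a common path to $v_1$. Since $\kappa_v=1$, this connects all first arrows. ∎

**Proof of Theorem B.** Let $U$ be the union of the charts of types 0, I and II. For a closed chain, $y_C$ is a monomial in $Z_\sigma=k[G]$, and $Z_{y_C}$ is a subring of $k[G]$ with $Z_{y_C}[\sigma^{-1}]=k[G]$.

For a toric sheet with matching $D$, this subring is spanned by the monomials with $n_D\ge0$. For a cycle of $r$ sheets with matchings $D,D'$, the pair $(n_D,n_{D'})$ takes the values
$$t\mapsto(0,0),\qquad \xi\mapsto(r,0),\qquad \eta\mapsto(0,r),\qquad \sigma\mapsto(1,1).$$
By (2), the subring is spanned by the monomials with $n_D,n_{D'}\ge0$. The intersection of two charts is obtained from either one by inverting a monomial. Thus $U$ is a toric variety whose cones are among those listed.

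Conversely, let $\mathcal D$ consist of one simple matching or of two adjacent ones. In each component of $Q\setminus\bigcup\mathcal D$, choose a closed walk containing all its arrows and all paths $p_a^+$ lying in it. Take powers so that the walks have the same homology class. By Lemma 6.1, their rotations give a well-defined cycle $c_i$ at each vertex $i$.

The sum $\sum c_i$ is central. For an arrow outside some member of $\mathcal D$, commutation follows from Lemma 6.1. For an arrow $a$ in all members, the cycles at its tail and head have the form $xp_a$ and $p_ax$, and commutation follows as in (7).

The $c_i$ avoid a perfect matching, so they are persistent and represent states. Let $C$ be the chain of one of them. By (7), $n_D(c_s)=0$ for all $s\in C$ and $D\in\mathcal D$. So $c_s^Nb\notin\sigma^2A$ for every arrow $b$ leaving the vertex under $s$. By Step 1 of Proposition 5.4, $C$ is closed.

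Each $D\in\mathcal D$ avoids all solid arrows. It therefore contains all diagonals and, in each column, either all forward or all backward crossing arrows. Simplicity forces the same direction in all columns. Hence the cone of $\mathcal D$ is a face of the cone of $C$. This proves (1).

Part (2) follows from Theorem A. For (3) and (4), we inspect the charts.

- Types 0 and I are regular and Azumaya.
- In type II with $r=1$, the algebra $\widetilde\Pi_1[t^{\pm1}]$ is commutative and regular.
- In type II with $r\ge2$, inverting $\xi$ or $\eta$ gives a matrix algebra over a regular ring. At the remaining primes the centre is singular, and the fibre has $r$ simple quotients.
- In type III, every fibre has $r$ simple quotients, and $\Pi_1=k$. So the chart is Azumaya for $r=1$ and nowhere Azumaya otherwise. By (2), it is regular for $r\le2$ and nowhere regular otherwise.

Finally, $A/\mathfrak z_0A$ surjects onto $k^n$, so the origin can be Azumaya only if $n=1$. Euler's formula then forces three loops and two triangles. In that case $A$ is a polynomial ring in three variables. ∎

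**Proof of Corollary C.** A cyclic contraction collapses a forest of arrows of $Q$, giving a nondegenerate cancellative quiver $Q'$. Equality of the cycle algebras means that the cycles of $Q$ and of $Q'$ generate the same submonoid of $G$.

Let $A^*$ be $A$ with the forest inverted. It is Morita equivalent to $A'$. Indeed, the relation of a contracted arrow becomes an equality of two face cycles at a vertex, which holds in $A'$. This also defines the map $Z\to Z(A^*)=Z(A')$.

No contracted arrow $\delta$ lies in a simple matching $D$. Otherwise, choose a path $q$ avoiding $D$ with the same tail and head as $\delta$. It becomes a cycle of $Q'$ with $n_D(q\delta^{-1})=-1$. But $n_D$ is nonnegative on all cycles of $Q$.

In a closed chain, every non-solid arrow lies in a simple matching. So the contracted arrows are invertible on every chart of $U$. This includes arrows removed in Remark 1.1, since such an arrow equals a path that meets the same matchings. Therefore $A_y=A^*_y$ on these charts.

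For an open chain, $y_C$ maps to zero, because $\sigma$ is not a zero divisor in $A'$. The formula for $\mathcal A$ now follows from Theorem B. ∎

## 7. Proof of Theorem D

The computation below uses only Lemma 5.2, so the counterexamples can be checked independently of the classification.

**The quiver.** Start with a triangulated cylinder with vertices $(i,j)$, for $i\in\mathbb Z/5$ and $0\le j\le r+1$. It has horizontal arrows $x_{i,j}:(i,j)\to(i+1,j)$ and, for $j\le r$, arrows
$$v_{i,j}:(i,j)\to(i,j+1),\qquad w_{i,j}:(i+1,j+1)\to(i,j).$$
Its positive faces are $x_{i,j}v_{i+1,j}w_{i,j}$, and its negative faces are $v_{i,j}x_{i,j+1}w_{i,j}$. Attach four more faces, identifying vertices as required:

- along row $0$, the negative faces $x_0x_2x_1$ and $x_3x_4$;
- along row $r+1$, the positive faces $x_1x_2x_3$ and $x_4x_0$.

Every arrow now lies in one face of each sign, so the faces glue to a closed oriented surface. The vertex identifications are
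$$(0,0)\sim(1,0)\sim(2,0)\sim(3,0),\qquad (1,r+1)\sim(4,r+1).$$
We lose four vertices and add four faces, so the surface is a torus.

Give $x_{i,j}$ weight $\frac13$ for $i\ne4$ and weight $\frac23$ for $i=4$. Give $v_{i,j}$ weight $\frac16$. Give $w_{i,j}$ weight $\frac12$ for $i\ne4$ and weight $\frac16$ for $i=4$. Every face has weight 1. By the Birkhoff–von Neumann theorem, the quiver is nondegenerate.

**The contraction.** The arrows $v_{i,j}$ form a spanning tree. Contract it. In the resulting dimer algebra $A'$, the relations inside the cylinder make $x_{i,j}=x_i$ and $w_{i,j}=w_i$ independent of $j$. The remaining relations are
$$w_0=x_2x_1=x_4,\qquad w_1=x_0x_2=x_2x_3,\qquad w_2=x_1x_0=x_3x_1,$$
$$w_3=x_4=x_1x_2,\qquad w_4=x_3=x_0.$$
Hence $A'=k[x_0,x_1,x_2]$. Its three generators are the images of the loops $x_{0,0},x_{1,0},x_{2,0}$ of $Q$, so the contraction is cyclic.

**The curve.** The relations of $A$ include
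$$x_{i,j}v_{i+1,j}=v_{i,j}x_{i,j+1},\qquad w_{i,j}x_{i,j}=x_{i+1,j+1}w_{i+1,j}.\tag{8}$$
Let $\gamma_{i,j}$ be the horizontal cycle of length 5 at $(i,j)$. By (8), these cycles commute past every arrow of the cylinder. In rows $0$ and $r+1$, the square $\gamma_{i,j}^2$ contains a face. Therefore
$$u=\sum_{j=1}^r\sum_i\gamma_{i,j}^{4r}$$
is central modulo $\sigma^{2r}$.

Let $\Lambda$ be obtained from $A$ by killing the vertices in rows $0$ and $r+1$ and inverting the other horizontal arrows. Its relations are (8) for $1\le j<r$, together with
$$v_{i+1,j}w_{i,j}=w_{i,j-1}v_{i,j-1}\qquad(1\le j\le r).$$
Here paths through the killed rows are zero. Relations (8) leave one upward and one downward generator between consecutive rows, both commuting with $t=\gamma$. The last relations are the preprojective relations. So
$$\Lambda\cong M_5(\Pi_r[t^{\pm1}]).$$
In particular $\sigma^r=0$ in $\Lambda$, and $\Lambda=(A/\sigma^{2r}A)[u^{-1}]$.

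Lemma 5.2 gives a central element $y$ with $\sigma^ry=0$ and $A_y\cong\Lambda$. Thus $\operatorname{Spec}Z_y$ is an exceptional curve of rank $r$. ∎

The nonempty open sets $\operatorname{Spec}Z_y$ and $\operatorname{Spec}Z_\sigma$ are disjoint, so $\operatorname{Spec}Z$ is reducible. For $r=1$, both lie in $\mathcal A$. So $\mathcal A$ is reducible, whereas $\mathcal A'\cap U$ is open in $\mathbb A^3$. For $r=2$, the curve $\operatorname{Spec}Z_y=\operatorname{Spec}k[t^{\pm1}]$ is smooth and nowhere Azumaya, although $A'$ is smooth and Azumaya everywhere.

## References

Theorem numbers refer to the arXiv versions.

[B1] C. Beil, *Morita equivalences and Azumaya loci from Higgsing dimer algebras*, J. Algebra 453 (2016), 429–455; arXiv:1301.7059.

[B2] C. Beil, *Cyclic contractions of dimer algebras always exist*, arXiv:1703.04450.

[B3] C. Beil, *Noetherian criteria for dimer algebras*, arXiv:1805.08047.

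[B4] C. Beil, *The central nilradical of nonnoetherian dimer algebras*, arXiv:1902.11299.

[B5] C. Beil, *On the central geometry of nonnoetherian dimer algebras*, arXiv:1903.10460.

[B6] C. Beil, *Dimer algebras, ghor algebras, and cyclic contractions*, arXiv:1711.09771.

[BB] K. Baur and C. Beil, *A generalization of cancellative dimer algebras to hyperbolic surfaces*, arXiv:2101.11512.

[Bo] R. Bocklandt, *Consistency conditions for dimer models*, arXiv:1104.1592.

[Br] N. Broomhead, *Dimer models and Calabi–Yau algebras*, Mem. Amer. Math. Soc. 215 (2012), no. 1011.

[ES] K. Erdmann and N. Snashall, *On Hochschild cohomology of preprojective algebras I, II*, J. Algebra 205 (1998).

[GZ] P. Gabriel and M. Zisman, *Calculus of Fractions and Homotopy Theory*, Springer, 1967.

[IU] A. Ishii and K. Ueda, *Dimer models and the special McKay correspondence*, arXiv:0905.0059.
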